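# Optimal picking sequences: round robin for convex scores, NP-hardness in general

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents with independent, uniformly random rankings take turns picking their favourite remaining item. Which turn order maximizes expected total utility? Alternation was known to be optimal for two agents with linear scores. We prove that round robin is optimal for any number of agents and every convex scoring vector, which settles a 2013 conjecture of Kalinowski, Narodytska and Walsh. A condition weaker than convexity suffices, and it covers i.i.d. item values with a log-concave distribution function. For general scoring vectors we prove that finding an optimal order is NP-hard, as Bouveret and Lang conjectured in 2011. Both proofs run the process backwards in time, where the turns become commuting operators.

## 1. Introduction

### The problem

We use the full-independence model of Bouveret and Lang [3]. There are $n\ge2$ agents and $m\ge2$ items. The agents' strict rankings are independent and uniformly random. Positions in a ranking are numbered from the bottom, so position $m$ is the favourite. A nondecreasing *scoring vector* $g:[m]\to\mathbb R$ gives the utility $g(q)$ of an item in position $q$. Utilities are additive.

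A *picking sequence* $\pi\in[n]^m$ specifies who picks at each turn. Except in Theorem 4, each agent picks sincerely: she takes her favourite remaining item. Let $W_g(\pi)$ be the expected sum of the agents' utilities. *Round robin* is the sequence $1,2,\dots,n,1,2,\dots,n,\dots$ of length $m$.

### Previous results

Bouveret and Lang [3] posed the problem of maximizing $W_g$. From computations with up to 12 items, they conjectured that alternation is optimal for Borda scores $g(q)=q$. They also conjectured that finding an optimal sequence is NP-hard in general.

Kalinowski, Narodytska and Walsh [6] proved that:

- $W_g(\pi)$ can be evaluated in polynomial time;
- for Borda scores and fixed $n$, round robin is asymptotically optimal as $m\to\infty$;
- for **two agents and linear scores**, alternation is exactly optimal, also under strategic play.

They conjectured that strict alternation is optimal for all convex scores, including the lexicographic scores $g(q)=2^{q-1}$. Walsh's survey [9] records this conjecture and the hardness conjecture, and lists the case of three or more agents as open. Bouveret, Gilbert, Lang and Méroué [2] later optimized over the restricted class of sequences in which each agent's turns are consecutive. To my knowledge, the two-agent linear theorem has remained the best exact result for unrestricted sequences.

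### New results

Put
$$d(q)=q\,\bigl(g(q+1)-g(q)\bigr).$$
Call $g$ **H-convex** if
$$0\le d(1)\le d(2)\le\dots\le d(m-1),$$
and *strictly H-convex* if all these inequalities are strict. H-convexity says that $g(q)$ is a nondecreasing convex function of the harmonic number $H_{q-1}$. Every nondecreasing convex $g$ is H-convex, and every strictly increasing convex $g$ is strictly H-convex.

**Theorem 1.** For all $n,m$ and every H-convex $g$, round robin maximizes $W_g$. If $g$ is strictly H-convex, it is the only maximizer up to renaming the agents. The same holds if picking stops after any fixed number $k\le m$ of turns.

**Corollary 2.** Suppose the $nm$ values of the agents for the items are i.i.d., with finite mean and a continuous log-concave distribution function. Then round robin maximizes expected total value among all picking sequences.

This includes uniform, normal and exponential values. It also includes chores whose costs have an increasing hazard rate.

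Some hypothesis on $g$ is needed. For $m=3$,
$$W_g(121)=g(3)+\frac{g(2)+2g(3)}3+\frac{g(1)+g(2)}2,$$
$$W_g(112)=g(3)+g(2)+\frac{g(1)+g(2)+g(3)}3,$$
so
$$W_g(121)-W_g(112)=\frac{d(2)-d(1)}6.\tag{1}$$
Thus H-convexity is also necessary for two agents and three items. Without it, the general problem is intractable.

**Theorem 3.** Given $n$, a rational nondecreasing scoring vector $g$ written in binary, and a rational $\theta$, it is NP-complete to decide whether some picking sequence has $W_g(\pi)\ge\theta$. This holds even when $m=3n$ and $g$ is positive, strictly increasing and strictly concave.

Under strategic play, convexity and concavity exchange roles.

**Theorem 4.** Let $g$ be strictly increasing. Suppose two agents know both rankings and play a subgame perfect equilibrium, each maximizing her own utility. If $(m-q)(g(q+1)-g(q))$ is nonincreasing in $q$, then alternation maximizes expected total utility. In particular this holds for every concave $g$. The conclusion fails for the convex vector $g=(1,2,5)$.

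### Method

Levine, Sheffield and Stange [8], generalizing Kohler and Chandrasekaran [7], solve selection games by working from the last turn and showing that turns can be exchanged. Our analysis of the distribution of a random pick has a similar shape. When items are put back in reverse order, each turn acts by a Markov operator, and these operators commute. Exchanges of turns can then be evaluated exactly. The theorem of [8] itself is used only for Theorem 4.

A one-step recursion of this kind appears in [6]. The new ingredients are commutation and the exchange identities it gives. Theorem 1 also has a counterpart in stochastic scheduling, the optimality of the adaptive shortest-expected-job-first rule for convex rewards [10]. We do not use that result.

## 2. Reversed turns commute

**Label each turn by the number of items available at that turn.** The first turn has label $m$ and the last has label $1$.

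For $f:[m+1]\to\mathbb R$ define
$$(Lf)(q)=q\bigl(f(q+1)-f(q)\bigr)\quad(q\le m),\qquad (Lf)(m+1)=0.$$
For $t\in[m]$ let $T_t=I+L/t$. These operators are polynomials in $L$, so they commute. For $S\subseteq[m]$ define
$$\Phi_f(S)=\Bigl(\Bigl(\prod_{t\in[m]\setminus S}T_t\Bigr)f\Bigr)(1).$$

**Lemma 5.** We have $\Phi_f(\emptyset)=f(m+1)$. Let $S\ne\emptyset$ and $s=\min S$, and suppose an agent's turns with labels at least $s$ are exactly $S$. Let $Q$ be the position, in her full ranking, of the item she picks at turn $s$. Then
$$\Phi_f(S)=\mathbb E f(Q),\qquad s\le Q\le m+1-|S|.$$
In particular, $\Phi_f(S)$ is a weighted average of values $f(q)$ with $q\le m+1-|S|$.

*Proof.* Fix the agent's ranking. Let $J_t\in[t]$ be the position, in her ranking of the $t$ available items, of the item removed at turn $t$. On her own turns, $J_t=t$.

On another agent's turn, $J_t$ is uniform given all previous picks. Indeed, a given history imposes a separate condition on each agent's ranking: every item that agent took was preferred to the others then available. Each condition is invariant under permutations of the items that still remain. So the next picker's favourite remaining item is uniform. It follows that the $J_t$ are independent.

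Now put the items back in reverse order. For $t\ge s$, let $Q_t$ be the position of the item picked at turn $s$ among the items available at turn $t$. Then $Q_s=s$, $Q_m=Q$, and
$$Q_t=Q_{t-1}+\mathbf 1[J_t\le Q_{t-1}]\qquad(t>s).$$
Here $Q_{t-1}\le t-1$, and $Q_{t-1}$ is independent of $J_t$. If $t\in S$, the position does not change. Otherwise it moves from $q$ to $q+1$ with probability $q/t$, which is the transition given by $T_t$. There are $m-s-|S|+1$ steps of the second kind. This gives the bounds on $Q$, and
$$\mathbb E f(Q)=\Bigl(\Bigl(\prod_{t>s,\ t\notin S}T_t\Bigr)f\Bigr)(s).$$

Finally, $(T_tv)(t)=v(t+1)$ for every function $v$, so $(T_1\cdots T_{s-1}v)(1)=v(s)$. Hence the last display equals $\Phi_f(S)$. The same identity with $s=m+1$ gives $\Phi_f(\emptyset)=f(m+1)$. ∎

We allow a dummy label $\infty$, with $1/\infty=0$ and $T_\infty=I$. It is ignored when it occurs in an argument of $\Phi$. If $a\neq b$ are labels outside $R\subseteq[m]$, then $T_a-T_b=(1/a-1/b)L$ gives the **exchange identity**
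$$\Phi_f(R\cup\{b\})-\Phi_f(R\cup\{a\})=\Bigl(\frac1a-\frac1b\Bigr)\Phi_{Lf}(R\cup\{a,b\}).\tag{2}$$
For finite $a,b$, the relation $aT_a-bT_b=(a-b)I$ gives
$$\Phi_f(R\cup\{a,b\})=\frac{a\,\Phi_f(R\cup\{b\})-b\,\Phi_f(R\cup\{a\})}{a-b}.\tag{3}$$

## 3. Round robin is optimal

Assume first that $g$ is strictly H-convex. Extend it to $[m+1]$ so that $d(m)>d(m-1)$. Adding a constant to $g$ changes the welfare of every sequence by the same amount, so we may assume $g(m+1)=0$. Then $\Phi_g(\emptyset)=0$.

We have $Lg=d>0$ on $[m]$, and $(L^2g)(q)=q(d(q+1)-d(q))>0$ on $[m-1]$. By Lemma 5,
$$\Phi_{Lg}(U)>0\ \text{ if }|U|\ge1,\qquad \Phi_{L^2g}(U)>0\ \text{ if }|U|\ge2.\tag{4}$$

A *list* is a sequence $x=(x_1,x_2,\dots)$ in $[m]\cup\{\infty\}$ whose finite entries are distinct. Write $\Phi(x)$ for $\Phi_g$ of its set of finite entries. Two lists $x,y$ are *compatible* if $x_i=y_j<\infty$ implies $i=j$. The symbols $\le$, $\wedge$ and $\vee$ denote coordinatewise order, minimum and maximum.

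**Lemma 6.** Let $x,y$ be compatible lists.

(a) If $x\le y$ and $x\ne y$, then $\Phi(x)<\Phi(y)$.

(b) We have $\Phi(x\wedge y)+\Phi(x\vee y)\ge\Phi(x)+\Phi(y)$. The inequality is strict unless $x\le y$ or $y\le x$.

*Proof.* Let $E$ be the finite set of coordinates where $x$ and $y$ differ. For $V\subseteq E$, let $z^V$ agree with $x\vee y$ on $V$ and with $x\wedge y$ elsewhere. By compatibility, $z^V$ is a list. Put $F(V)=\Phi(z^V)$ and
$$c_j=\frac1{\min(x_j,y_j)}-\frac1{\max(x_j,y_j)}>0\qquad(j\in E).$$

For $j\in E\setminus V$, identity (2) gives
$$F(V\cup\{j\})-F(V)=c_j\Phi_{Lg}(U),$$
where $U$ contains the finite label $\min(x_j,y_j)$. This is positive by (4), which proves (a).

For distinct $i,j\in E\setminus V$, applying (2) twice gives
$$F(V\cup\{i,j\})-F(V\cup\{i\})-F(V\cup\{j\})+F(V)=c_ic_j\Phi_{L^2g}(U'),$$
where $U'$ contains the two distinct finite labels $\min(x_i,y_i)$ and $\min(x_j,y_j)$. This is also positive by (4).

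Write $x=z^V$, so that $y=z^{E\setminus V}$. Then $F(E)+F(\emptyset)-F(V)-F(E\setminus V)$ telescopes into a sum of $|V|\cdot|E\setminus V|$ such second differences. This proves (b). ∎

**Proof of Theorem 1.** Represent an agent's turns by the list $A=(a_1,a_2,\dots)$ of their labels in increasing order, padded with $\infty$. Thus $a_1$ is her last turn. Put $A_{\ge j}=(a_j,a_{j+1},\dots)$. By Lemma 5, her expected utility is
$$u(A)=\sum_{j\ge1}\Phi(A_{\ge j}).$$
This does not depend on how the other turns are assigned. So redistributing turns between two agents leaves everyone else's expected utility unchanged.

Let $A,B$ be increasing lists with no common finite entry. Then $A\wedge B$ and $A\vee B$ are increasing lists that partition the same set of turns. Applying Lemma 6(b) to each pair $A_{\ge j},B_{\ge j}$ gives
$$u(A\wedge B)+u(A\vee B)\ge u(A)+u(B),\tag{5}$$
with strict inequality if $A$ and $B$ are incomparable.

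Take an optimal sequence and two agents, at least one of whom has a turn. Name their lists $A,B$ so that $a_1<b_1$.

*First exchange.* By (5) and optimality, $A$ and $B$ are comparable. Hence $a_j\le b_j$ for all $j$.

*Second exchange.* Let $A'=A_{\ge2}$. Give the two agents the increasing lists
$$A^*=(a_1,\ A'\vee B),\qquad B^*=A'\wedge B,$$
which again partition their turns. By Lemma 6(a) and (5),
$$\begin{aligned}
u(A^*)+u(B^*)&=\Phi(a_1,A'\vee B)+u(A'\vee B)+u(A'\wedge B)\\
&\ge\Phi(a_1,A')+u(A')+u(B)\\
&=u(A)+u(B).
\end{aligned}$$
The inequality is strict unless $A'\vee B=A'$. Optimality therefore gives $b_j\le a_{j+1}$ for all $j$.

We have shown that
$$a_1\le b_1\le a_2\le b_2\le\cdots.$$
So every other agent has a turn between any two successive turns of one agent. Any $n$ or fewer consecutive turns therefore belong to distinct agents. This forces round robin, up to renaming.

If $g$ is only H-convex, apply this result to the strictly H-convex vector $g(q)+\varepsilon q$ and let $\varepsilon\downarrow0$. The argument only redistributes existing turns, so it applies unchanged when the labels in use are $m-k+1,\dots,m$. ∎

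**Proof of Corollary 2.** An agent's ranking is uniform and independent of her sorted values. So the expected total value is $W_g$, where $g(q)$ is the mean of the $q$th smallest of $m$ samples. It suffices to show that this $g$ is H-convex. This is a classical property of normalized spacings (compare [1]), and we include a proof.

Let $F$ be the distribution function. For $y>0$ put
$$\varphi(y)=\inf\{x:F(x)\ge e^{-y}\}.$$
This function is nonincreasing. It is convex because its epigraph $\{(y,x):y>0,\ y+\log F(x)\ge0\}$ is convex.

Let $Y_1>\dots>Y_m$ be the sorted values of $m$ independent exponentials of rate 1. Then $g(q)=\mathbb E\varphi(Y_q)$. The gap $Y_q-Y_{q+1}$ is exponential with rate $q$ and independent of $Y_{q+1}$. Writing $\varphi'$ for the right derivative, Tonelli's theorem gives
$$d(q)=q\,\mathbb E\int_0^\infty-\varphi'(Y_{q+1}+z)\,e^{-qz}\,dz=\mathbb E[-\varphi'(Y_q)].$$
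The function $-\varphi'$ is nonnegative and nonincreasing, and $Y_q$ decreases with $q$. Hence $d$ is nonnegative and nondecreasing. ∎

## 4. The general problem is NP-complete

Lemma 5 evaluates $W_g(\pi)$ in polynomial time, so the problem is in NP.

We reduce from Numerical 3-Dimensional Matching. An instance consists of positive integers $D$ and $x_i,y_i,z_i$ for $i\in[N]$. The question is whether there are permutations $\sigma,\tau$ of $[N]$ with
$$x_{\sigma(k)}+y_{\tau(k)}+z_k=D\quad\text{for all }k.$$
This problem is strongly NP-complete [5, problem SP16], so we may take its numbers to be written in unary. We may also assume that all $x_i,y_i,z_i$ are less than $D$ and that their total is $ND$.

Set
$$K=4\cdot10^6N^2D^2,\qquad n=2K+N,\qquad m=3n.$$
We start from a scoring vector on the boundary of the H-convex class, for which many sequences tie. We then encode the instance in a small perturbation.

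### Step 1. Harmonic scores force three layers

Call a sequence *layered* if each agent has exactly one label in each of the integer intervals $[1,n]$, $(n,2n]$ and $(2n,3n]$. For $q\in[m+1]$ let
$$g_0(q)=-\sum_{j=q}^m\frac1j.$$

**Lemma 7.** All layered sequences have the same value $W_0$ of $W_{g_0}$. Every other sequence has $W_{g_0}\le W_0-1/m!$.

*Proof.* We have $g_0(m+1)=0$ and $Lg_0=1$ on $[m]$. Lemma 5 and (2) with $b=\infty$ give $\Phi_{g_0}(S)=-\sum_{t\in S}1/t$.

Let $\nu(t)$ be the number of labels at most $t$ that belong to the owner of $t$. Then
$$-W_{g_0}=\sum_t\frac{\nu(t)}t=\sum_{j\ge0}\ \sum_{t:\,\nu(t)>j}\frac1t.$$
At most $jn$ labels have $\nu(t)\le j$. So the inner sum is at least $\sum_{jn<t\le m}1/t$, with equality exactly when $\{t:\nu(t)\le j\}=[\min(jn,m)]$. Equality holds for all $j$ exactly when the sequence is layered. Finally, all values of $W_{g_0}$ are integer multiples of $1/m!$. ∎

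### Step 2. Coordinates for the perturbation

For any $f:[m]\to\mathbb R$, not necessarily monotone, put $h(t)=\Phi_f(\{t\})$. By Lemma 5, no value $f(m+1)$ is needed here. An agent whose first turn is $t$ faces a uniformly random set of $t$ items, so
$$h(t)=\sum_{q=t}^m\frac{\binom{q-1}{t-1}}{\binom mt}\,f(q).\tag{6}$$
This system is triangular with nonzero diagonal. We can therefore prescribe any rational $h$ and compute $f$ in polynomial time.

Consider an agent with labels $a>b>c$. By (3),
$$\Phi_f(\{a,b\})=\frac{a\,h(b)-b\,h(a)}{a-b},$$
$$\Phi_f(\{a,b,c\})=\frac{bc\,h(a)}{(a-b)(a-c)}-\frac{ac\,h(b)}{(a-b)(b-c)}+\frac{ab\,h(c)}{(a-c)(b-c)}.$$
Adding these to $h(a)$, her expected $f$-score is $\alpha h(a)+\beta h(b)+\gamma h(c)$, where
$$\alpha=1-\frac b{a-b}\cdot\frac{a-2c}{a-c},\qquad
\beta=\frac a{a-b}\cdot\frac{b-2c}{b-c},\qquad
\gamma=\frac a{a-c}\cdot\frac b{b-c}.\tag{7}$$

For a layered sequence we thus have
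$$W_f=\sum_t h(t)\kappa(t),$$
where $\kappa(t)$ is the appropriate coefficient (7) of the triple containing $t$. Each coefficient has absolute value at most $3m^2$ and denominator at most $m^2$. In particular, two distinct values of a coefficient differ by at least $m^{-4}$.

### Step 3. Isolating chosen labels

Suppose we are given $N$-element sets of integers
$$A^0\subset(2n+K,3n],\qquad B^0\subset(n+K,2n],$$
and rational weights $w_1,\dots,w_N\in(0,1]$. These will be chosen in Step 4.

Both intervals contain $K+N$ labels. List the labels in $(2n+K,3n]\setminus A^0$ as $e_1,\dots,e_K$, and those in $(n+K,2n]\setminus B^0$ as $e_{K+1},\dots,e_{2K}$. With $M=7m^7$, prescribe
$$h(e_j)=M^{2K+1-j}\quad(j\in[2K]),\qquad h(K+k)=-w_k\quad(k\in[N]),$$
and $h=0$ elsewhere. Let $f$ be the solution of (6).

**Lemma 8.** Every maximizer of $W_f$ among layered sequences contains the triples
$$(e_j,\ n+j,\ n+1-j)\quad\text{and}\quad(2n+j,\ e_{K+j},\ j)\qquad(j\in[K]).$$

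*Proof.* Suppose the vectors $(\kappa(e_1),\dots,\kappa(e_{2K}))$ of two layered sequences first differ in coordinate $j$. The $e_j$ terms of $W_f$ differ by at least
$$m^{-4}M^{2K+1-j}=7m^3M^{2K-j}.$$
All other terms together differ by at most $6m^3M^{2K-j}$. So a maximizer of $W_f$ maximizes this vector lexicographically.

Any family of disjoint triples with one label from each layer extends to a layered sequence. We may therefore optimize the triples of $e_1,e_2,\dots$ in order, provided each optimum is unique.

For $j\in[K]$, the label $a=e_j$ has coefficient $\alpha$. The factor $b/(a-b)$ is positive and strictly increasing in $b$. The factor $(a-2c)/(a-c)$ is strictly decreasing in $c$, and it is positive because $a>2n\ge2c$. So the unique best choice is the smallest unused $b$ in the middle layer and the largest unused $c$ in the bottom layer. By induction these are $n+j$ and $n+1-j$.

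Next, the label $b=e_{K+j}$ is still unused when we reach it, and it has coefficient $\beta$. For every $a$, this coefficient is strictly decreasing in $c$. So we must take the smallest unused $c$, which by induction is $j$. Since $b>n>2K\ge2j$, the coefficient is then positive and strictly decreasing in $a$. So we must take the smallest unused $a$ in the top layer, which is $2n+j$. ∎

These $2K$ triples contribute a computable constant $\Gamma$ to $W_f$. The labels left over are exactly $A^0$, $B^0$ and $K+1,\dots,K+N$. Write $A^0=\{a_1,\dots,a_N\}$ and $B^0=\{b_1,\dots,b_N\}$. Then
$$\max_{\pi\text{ layered}}W_f(\pi)=\Gamma-\min_{\sigma,\tau}Z(\sigma,\tau),\tag{8}$$
where
$$Z(\sigma,\tau)=\sum_{k=1}^Nw_k\,\gamma(a_{\sigma(k)},b_{\tau(k)},K+k).$$

### Step 4. Encoding the matching instance

We make $Z$ approximate a three-dimensional assignment objective with product costs, of the kind studied in [4].

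Let $\psi(s)=s/(s-1)$. This is an involution of $(1,\infty)$, it is 1-Lipschitz on $[2,\infty)$, and
$$\gamma(a,b,c)=\psi(a/c)\,\psi(b/c).$$
Define
$$r=1+\frac1{100D},\qquad X_i=1.22\,r^{x_i},\qquad Y_i=1.4\,r^{y_i},\qquad w_k=\frac{r^{z_k-D}}{1.22\cdot1.4},$$
$$a_i=N\Bigl\lfloor\frac{K\psi(X_i)}N\Bigr\rfloor+i,\qquad b_i=N\Bigl\lfloor\frac{K\psi(Y_i)}N\Bigr\rfloor+i.$$

We check that these choices are allowed in Step 3. Clearly $0<w_k\le1$. Since $r^D<1.011$, we have $\psi(X_i)\in[5.2,5.6]$ and $\psi(Y_i)\in[3.4,3.5]$. The $a_i$ are distinct modulo $N$, as are the $b_i$, and
$$|a_i-K\psi(X_i)|\le N,\qquad |b_i-K\psi(Y_i)|\le N.$$
As $K\ge100N$, it follows that $a_i\in(5K+2N,6K+3N]$ and $b_i\in(3K+N,4K+2N]$. These are the required intervals.

For $K<c\le K+N$ we have
$$|a_i/c-\psi(X_i)|\le7N/K,\qquad |b_j/c-\psi(Y_j)|\le7N/K.$$
All four numbers being compared exceed 2. Applying $\psi$ shows that $\psi(a_i/c)$ and $\psi(b_j/c)$ are within $7N/K$ of $X_i$ and $Y_j$ respectively, and that all of these lie in $(1,2)$. Therefore
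$$\bigl|w_k\,\gamma(a_i,b_j,K+k)-r^{x_i+y_j+z_k-D}\bigr|\le28N/K.$$

Put $\delta=1/(40000D^2)$ and $\Delta_k=x_{\sigma(k)}+y_{\tau(k)}+z_k-D$. Summing over $k$ gives
$$\Bigl|Z(\sigma,\tau)-\sum_kr^{\Delta_k}\Bigr|\le\frac{28N^2}K<\frac\delta2.\tag{9}$$

Let $\lambda=\ln r$, so that $1/(101D)\le\lambda\le1$. The integers $\Delta_k$ sum to zero, so
$$\sum_kr^{\Delta_k}=N+\sum_k\bigl(e^{\lambda\Delta_k}-1-\lambda\Delta_k\bigr).$$
A term on the right vanishes when $\Delta_k=0$. Otherwise it is at least
$$e^{-\lambda}-1+\lambda\ge\lambda^2/3>\delta.$$
By (9), a yes-instance has $\min Z<N+\delta/2$, and a no-instance has $\min Z>N+\delta/2$.

### Step 5. The scoring vector

On $[m]$, set
$$\varepsilon=\frac1{5m^2\,m!\,\|f\|_\infty},\qquad g=(m+1)+g_0+\varepsilon f.$$
We have $g_0\ge-m$. The first differences of $g_0$ are at least $1/m$, and its second differences are at most $-1/m^2$. Hence $g$ is positive, strictly increasing and strictly concave.

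Every sequence satisfies $|\varepsilon W_f|\le\varepsilon m\|f\|_\infty<1/(2\,m!)$. By Lemma 7, every maximizer of $W_g$ is therefore layered. By (8),
$$\max_\pi W_g(\pi)=m(m+1)+W_0+\varepsilon\,(\Gamma-\min Z).$$
This is at least
$$\theta=m(m+1)+W_0+\varepsilon\,(\Gamma-N-\delta/2)$$
exactly when the matching instance is a yes-instance.

The number $m$ and the bit lengths of the prescribed values of $h$ are polynomial in $N$ and $D$. So $f$, $g$ and $\theta$ are computable in polynomial time. This proves Theorem 3. ∎

**Corollary 9.** Finding a picking sequence that maximizes the product of the agents' expected utilities (Nash welfare) is NP-hard.

*Proof.* Add a constant $C$ to the vector $g$ above. If agent $i$ has $k_i$ turns and expected $g$-utility $u_i$, the objective becomes $\prod_i(k_iC+u_i)$. The coefficient of $C^n$ is largest exactly when every $k_i=3$. In that case the coefficient of $C^{n-1}$ is $3^{n-1}W_g$.

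Over all sequences, the coefficients have a common denominator and an absolute bound that are both computable and of polynomial bit length. So we can choose $C$ of polynomial bit length for which comparing objectives is the same as comparing coefficients lexicographically. A Nash-optimal sequence then maximizes $W_g$ among sequences with three turns per agent. These include all layered sequences, so it maximizes $W_g$ overall. ∎

## 5. Strategic agents

We use the following theorem of Levine, Sheffield and Stange [8, Theorem 1]. Each player has a commonly known strict ranking, and all items are picked. One bundle is *weakly better* for a player than another of the same size if the two can be matched so that each item of the first is ranked at least as high as its partner. A player is a *knight* if she prefers one outcome to another whenever it gives every other player a weakly better bundle, and some other player a strictly better one.

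> If all players are knights, every subgame perfect equilibrium gives the same allocation as sincere picking in the reversed turn order.

The reverse of round robin is round robin up to renaming. So Theorem 1, with all items picked, also holds for any number of knights playing an equilibrium.

**Proof of Theorem 4.** We use the two-player correspondence of [7, 8]. Give each agent an auxiliary ranking equal to the reverse of her opponent's true ranking. The auxiliary rankings are independent and uniform.

If agent 2's bundle strictly improves in her auxiliary ranking, its true value to agent 1 strictly falls. Agent 1 holds the complement, so her utility strictly rises. The same is true with the roles exchanged. Both agents are therefore knights for the auxiliary rankings. Their equilibrium allocation under $\pi$ is the sincere allocation for the auxiliary rankings under the reversed sequence $\pi^{\mathrm{rev}}$.

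When an agent receives an item in auxiliary position $q$, her opponent forgoes utility $g(m+1-q)$. Put $g^*(q)=-g(m+1-q)$. The expected equilibrium welfare is then
$$2\sum_{q=1}^mg(q)+W_{g^*}(\pi^{\mathrm{rev}}).$$
Since
$$q\bigl(g^*(q+1)-g^*(q)\bigr)=q\bigl(g(m-q+1)-g(m-q)\bigr),$$
the hypothesis says that $g^*$ is H-convex. Theorem 1 now shows that alternation is optimal.

For $g=(1,2,5)$ we have $g^*=(-5,-2,-1)$. By (1), $W_{g^*}(112)=W_{g^*}(121)+1/6$. So the sequence $211$ has strictly greater expected equilibrium welfare than $121$. ∎

## 6. Scope

Theorem 3 takes both $n$ and $g$ as input. For the standard Borda, lexicographic and quasi-indifferent scores, Theorem 1 gives the utilitarian optimum explicitly for all $n$ and $m$. We do not determine the complexity for arbitrary scores with a fixed number of agents, or for the egalitarian objective also considered in [3].

## References

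1. R. E. Barlow and F. Proschan. Inequalities for linear combinations of order statistics from restricted families. *Annals of Mathematical Statistics* 37, 1966.
2. S. Bouveret, H. Gilbert, J. Lang and G. Méroué. Constrained serial dictatorships can be fair. COMSOC 2025. arXiv:2301.06086.
3. S. Bouveret and J. Lang. A general elicitation-free protocol for allocating indivisible goods. IJCAI 2011.
4. R. E. Burkard, R. Rudolf and G. J. Woeginger. Three-dimensional axial assignment problems with decomposable cost coefficients. *Discrete Applied Mathematics* 65, 1996.
5. M. R. Garey and D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
6. T. Kalinowski, N. Narodytska and T. Walsh. A social welfare optimal sequential allocation procedure. IJCAI 2013. arXiv:1304.5892.
7. D. A. Kohler and R. Chandrasekaran. A class of sequential games. *Operations Research* 19, 1971.
8. L. Levine, S. Sheffield and K. E. Stange. A duality principle for selection games. arXiv:1110.2712.
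9. T. Walsh. Fair division: the computer scientist's perspective. IJCAI 2020. arXiv:2005.04855.
10. R. R. Weber, P. Varaiya and J. Walrand. Scheduling jobs with stochastically ordered processing times on parallel machines to minimize expected flowtime. *Journal of Applied Probability* 23, 1986.
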